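\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\val}{\operatorname{val}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Grow}{\textnormal{\textsc{Grow}}}
\newcommand{\Race}{\textnormal{\textsc{Race}}}
\newcommand{\Fork}{\textnormal{\textsc{Fork}}}
\newcommand{\Next}{\textnormal{\textsc{Next}}}
\newcommand{\Select}{\textnormal{\textsc{Select}}}

\title{An optimal randomized algorithm for explorable heap selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In explorable heap selection, an agent walks along the edges of an infinite binary heap and must find its $n$th smallest value. The best known algorithm, due to Borst, Dadush, Huiberts and Kashaev, takes $O(n\log(n)^3)$ expected time and $O(\log n)$ space. For every $s$ with $\log n\le s\le n$, we give a randomized algorithm that takes $O(n\log n/\log s)$ expected time and $O(s)$ space. This matches their lower bound. In particular, the complexity is $\Theta(n\log n/\log\log n)$ in logarithmic space and $\Theta(n)$ in space $n^{\varepsilon}$, so the superlinear lower bound for unrestricted memory that they asked about does not exist. Randomness is necessary for these bounds: every deterministic algorithm needs $\Omega(n\log n)$ time, whatever its memory. We also give a deterministic algorithm that uses $O(n\log(n)^2)$ time and linear space.
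\end{abstract}

\section{Introduction}

The cost of a search often depends on how far the searcher moves, as well as on how many places it inspects. Karp, Saks and Wigderson~\cite{KSW86} isolated this issue in the problem now called \emph{explorable heap selection}. An agent is placed at the root of an infinite binary min-heap. It can read a value only by walking to its node, and it pays for every edge it crosses. Its task is to report the $n$th smallest value.

At least $\Omega(n)$ steps are needed, and best-first search can take $\Theta(n^2)$. The algorithms of~\cite{KSW86} take $n\cdot\exp(O(\sqrt{\log n}))$ steps, in $O(\sqrt{\log n})$ space with randomization and in $O(\log(n)^{2.5})$ space without it. Borst, Dadush, Huiberts and Kashaev~\cite{BDHK} reduced the expected time to $O(n\log(n)^3)$, using $O(\log n)$ space and assuming an oblivious adversary. They also proved that any randomized algorithm with $s$ units of memory needs $\Omega(n\log_{s+1}n)$ expected time \cite[Section~4]{BDHK}, and asked whether some superlinear bound holds for unlimited memory.

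We show that their lower bound is tight for all $\log n\le s\le n$ (Theorem~\ref{thm:main}). In $O(\log n)$ space our algorithm takes $O(n\log n/\log\log n)$ expected time. In $n^\varepsilon$ space it takes $O(n)$, which answers their question in the negative. The main step is to find a value of rank between $n$ and $2n$ in \emph{linear} expected time and logarithmic space.

Our algorithm also assumes an oblivious adversary, and we prove that it has to: an adaptive adversary can force $\Omega(n\log n)$ steps even when memory is unlimited (Theorem~\ref{thm:lower}). A deterministic algorithm with linear space comes within a factor $O(\log n)$ of this (Theorem~\ref{thm:det}). We leave open this last gap, and the randomized complexity in $o(\log n)$ space. The constants in our randomized algorithm are very large, and we have not tried to optimize them.

\paragraph{Motivation}
The subproblems of a branch-and-bound computation, labeled by their relaxation values, form a heap. Distance in this heap models the work of moving a solver from one subproblem to another~\cite{KSW86,BDHK}. Suppose the optimum has unknown rank $N$. To reach it, one only needs values of rank between $n$ and $2n$ for $n=1,2,4,\dots$, each followed by a depth-first search with that value as cutoff. Our results therefore give a node selection rule with expected travel $O(N)$ and space $O(\log N)$. Up to a constant factor, it travels no more than a depth-first search that is told the optimal value and visits all nodes up to that value.

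\paragraph{Related work}
With random access to the heap, selection takes $O(n)$ time~\cite{Fre93}. Pietracaprina et al.~\cite{PPSV15} use constant space, at the price of a factor depending on the height of the explored tree. For integer costs, Helmert et al.~\cite{HLLOS19} obtain $O(N\log C^*)$ node expansions, where $C^*$ is the optimal cost. Our algorithms only compare values.

We use several earlier ideas. From~\cite{BDHK} we take the idea of recursing on a random part of the tree and using the returned value as a cutoff in the other parts. Splitting into constantly many parts and recursing on few of them is Chan's randomized optimization technique~\cite{Cha99}. Our stack of cutoffs resembles the one in recursive best-first search~\cite{Kor93}. The step from approximate to exact rank is the sampling method of Floyd and Rivest~\cite{FR75}, used in the multi-pass setting of~\cite{MP80}. The deterministic algorithm combines lazy funnels~\cite{BF02} with weight-balanced B-trees~\cite{AV03}.

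\paragraph{Outline}
Section~\ref{sec:problem} fixes the model and notation. Section~\ref{sec:alg} presents and analyzes the randomized algorithm. Sections~\ref{sec:det} and~\ref{sec:lower} contain the deterministic upper and lower bounds.

\section{The explorable heap selection problem}\label{sec:problem}

We use the model of~\cite{BDHK}. Each node $v$ of an infinite binary tree $T$ has a real value $\val(v)$. The values are distinct and increase from parent to child. The agent starts at the root and reads the value of each node it visits. Running time means the number of edges crossed. One unit of space holds a value or an integer of $O(\log n)$ bits, and the agent's position takes no space. Logarithms are in base $2$.

It will be convenient to work with segments of the depth-first tour of $T$.
\begin{itemize}
\item A \emph{level} is an element $t\in\mathbb{R}\cup\{\pm\infty\}$. We write $T_t=\{v:\val(v)\le t\}$. This set may be infinite.
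\item Each node $v$ has two \emph{marks}, $v^-$ and $v^+$. Marks are ordered as in a depth-first tour: $v^-$, then the marks in the left subtree, then those in the right subtree, then $v^+$.
\item The marks of $v$ are \emph{visible} at level $t$ if $v$ is the root or its parent lies in $T_t$.
\item An \emph{arc} is an interval $I=[x,y]$ of marks with $x<y$. It is visible at level $t$ if $x$ and $y$ are. In that case its \emph{length} $|I|_t$ is the number of marks in $(x,y]$ that are visible at level $t$.
\item A node $v$ is \emph{inside} $[x,y]$ if $x\le v^-$ and $v^+\le y$.
\end{itemize}
Lengths are nondecreasing in $t$, and they add up when an arc is cut at a visible mark. If $\val(v)>L$, then no mark strictly between $v^-$ and $v^+$ is visible at level $L$, and four such marks appear at level $\val(v)$. So if $I$ is visible at level $L$ and $t\ge L$, then
\begin{equation}\label{eq:length}
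|I|_t=|I|_L+4\cdot\#\{v\text{ inside }I: L<\val(v)\le t\}.
\end{equation}
In particular, the arc between the two marks of the root has length $1+4|T_t|$.

A mark is stored as a value and a sign. From a mark visible at level $t$, the agent can reach the next or the previous such mark in $O(1)$ time, by one step of depth-first search with cutoff $t$. We call this \emph{walking at level $t$}. Starting at either end of $I$, the agent can thus compute $\min(|I|_t,c)$ and come back, using $O(\min(|I|_t,c))$ time and $O(1)$ space. All tests on lengths are done in this way. Uniform samples from the nodes seen on a walk are drawn by reservoir sampling.

\section{A new algorithm}\label{sec:alg}

\begin{theorem}\label{thm:main}
For $2\le s\le n$, there is a randomized algorithm for explorable heap selection that never errs, uses $O(s+\log n)$ space, and has expected running time $O(n\log n/\log s)$ on every fixed heap.
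\end{theorem}

Most of the work is done by a recursive procedure $\Grow(I,L,m)$. Its input is an arc $I$ visible at level $L$ and an integer \emph{target} $m\ge4$, with $|I|_L<m$ and $|I|_\infty=\infty$. Its output is a level $t>L$ with
\[m\le |I|_t\le 2m.\]
We will arrange that $\Grow$ spends $O(m)$ expected time outside its recursive calls, and that the targets of these calls add up to at most $0.96m$ in expectation. Its total expected time is then $O(m)$.

There are two sources for this saving. When several parts of the arc grow at similar speeds, we recurse on a random one. The level it returns also lengthens the others, at no recursive cost. When one part grows much faster than the rest, we narrow our attention to that part without a recursive call, and record a ceiling up to which the rest can be ignored. The danger is that we reach such ceilings at many nested scales, and pay for the same nodes at every scale. To prevent this, we narrow only after checking that the portion left behind is long at the \emph{previous} ceiling. If that ceiling is ever reached, this extra length pays for the work.

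\subsection{Subroutines}

We fix the constants $h_0=35^2$, $k=16^{h_0+1}$ and $K=k^2$, and put
\[
b_h=\begin{cases}16^{\,h_0+1-h}\,k&\text{for }2\le h\le h_0,\\ \lceil 2k/\sqrt h\,\rceil&\text{for }h_0<h\le K.\end{cases}
\]
Then $2\le b_h\le b_2=K/256$ for all $h$. Below, $I=[x,y]$ is an arc that is visible and has finite length at level $L$.

\paragraph{The procedure Next}
Suppose $|I|_\infty=\infty$. Then $\Next(I,L)$ returns the smallest value above $L$ of a node inside $I$. One walk along $I$ at level $L$ finds it. Indeed, if a node with value above $L$ is inside $I$, then its highest ancestor with value above $L$ has consecutive visible marks, and so is also inside $I$.

By \eqref{eq:length}, raising the level to $\Next(I,L)$ adds exactly $4$ to the length. Repeating this shows that for each $c>|I|_L$ there is a smallest level $\tau_I(c)$ at which $I$ has length at least $c$. It is the value of a node inside $I$.

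\paragraph{The procedure Fork}
The call $\Fork(I,L,U,F)$ requires $L\le U$, $F\ge\max(|I|_L,5)$ and $|I|_U>3F$. It returns a level $L'\in[L,U]$ and a mark $z$ visible at $L'$ such that
\begin{equation}\label{eq:fork}
|[x,z]|_U\ge F,\qquad |[z,y]|_U\ge F,\qquad |I|_{L'}\le 3F.
\end{equation}
The procedure maintains a level $L'$, initially $L$, and a subarc $J=[p,q]$ with $|J|_{L'}\le F$, initially $I$. It also keeps the level-$U$ lengths of the discarded parts $[x,p]$ and $[q,y]$. Both stay below $F$, so $|J|_U>F$. It repeats the following steps.
\begin{enumerate}
\item If $|J|_{L'}=1$, set $L'\gets\Next(J,L')$. This keeps $L'\le U$ and makes $|J|_{L'}=5$.
\item Let $z$ be the mark $\lfloor |J|_{L'}/2\rfloor$ steps after $p$ at level $L'$. Compute
$\lambda=\min(|[p,z]|_U,|[z,q]|_U,F)$
by walking from $z$ in both directions with budgets $1,2,4,\dots$.
\item If $\lambda=F$, return $(L',z)$. Otherwise suppose $\lambda=|[p,z]|_U$, the other case being symmetric. If $|[x,z]|_U\ge F$, return $(L',z)$. If not, set $p\gets z$.
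\end{enumerate}
At the second return we have $|[x,z]|_U<2F$, and hence $|[z,y]|_U>F$. Also $|I|_{L'}\le 2F+|J|_{L'}\le 3F$ throughout. This proves \eqref{eq:fork}. An iteration takes $O(\lambda)$ time, because $\lambda\ge\lfloor|J|_{L'}/2\rfloor\ge1$. Every iteration but the last adds $\lambda$ to a discarded length. So $\Fork$ takes $O(F)$ time and $O(1)$ space.

\paragraph{The procedure Race}
The call $\Race(I,L,U,z)$ requires that $L\le U$, that $D:=|I|_L\ge K$, and that $z$ is a mark visible at $L$ with $|[x,z]|_U\ge KD$ and $|[z,y]|_U\ge KD$. Let $a=\lceil D/(K-1)\rceil$. Then $\max(2,D/K)\le a\le 3D/K$, so
\begin{equation}\label{eq:targets}
4\le b_ha\le D/40\qquad\text{for all }h.
\end{equation}
Cut $I$ after every $a$ steps at level $L$, and also at $z$. This gives at most $K$ \emph{pieces}. A piece $A$ is \emph{heavy} at level $t$ if $|A|_t>D$. At level $U$ there is a heavy piece on each side of $z$.

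Start with $t=U$. As long as the number $h$ of pieces that are heavy at level $t$ is at least $2$, choose such a piece $A$ uniformly at random and set
\[t\gets\Grow(A,L,b_ha).\]
Finally return $t$, together with the piece that is heavy at level $t$ if there is one.

By \eqref{eq:targets}, the chosen piece is not heavy at the new level. So each iteration lowers both $t$ and $h$, and the final level satisfies $L<t<U$. Apart from its recursive calls, $\Race$ takes $O(D)$ time and $O(1)$ space.

\subsection{The main algorithm}

The procedure $\Grow$ is given as Algorithm~\ref{alg:grow}. It keeps a current level $L$ and a stack of \emph{frames} $0,\dots,d$. Frame $j$ has an arc $I_j$ and a \emph{ceiling} $U_j$, and for $j\ge1$ a positive \emph{weight} $w_j$. We use $w_{d+1}$ as an abbreviation for $|I_d|_L$. An iteration of the main loop is called a \emph{round}. The agent begins each round at the left end of $I_d$.

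\begin{algorithm}[ht]
\caption{The $\Grow$ procedure}\label{alg:grow}
\begin{algorithmic}[1]
\Procedure{Grow}{$I_0,L_0,m$}
\State $L\gets L_0$, \ $d\gets0$, \ $U_0\gets\infty$
\While{$w_1+\dots+w_d+|I_d|_L<m$}
  \State $D\gets|I_d|_L$
  \If{$|I_d|_{U_d}\le 6KD$}
    \State $L\gets U_d$, \ $d\gets d-1$ \Comment{pop}
  \ElsIf{$D<K$}
    \State $L\gets\Next(I_d,L)$
  \Else
    \State $(L,z)\gets\Fork(I_d,L,U_d,2KD)$, \ $D'\gets|I_d|_L$
    \If{$D'<2D$}
      \State $t\gets\Race(I_d,L,U_d,z)$
      \If{$\Race$ returned a heavy piece $J$}
        \State $d\gets d+1$, \ $(I_d,U_d,w_d)\gets(J,\,t,\,D'-|J|_L)$ \Comment{push}
      \Else
        \State $L\gets t$
      \EndIf
    \EndIf
  \EndIf
  \While{$w_j+w_{j+1}\le4w_{j+2}$ for some $1\le j<d$}
    \State add $w_j$ to $w_{j+1}$, delete frame $j$, and renumber \Comment{merge}
  \EndWhile
\EndWhile
\State $t\gets L$
\While{$|I_0|_t\notin[m,2m]$}\label{line:final}
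  \State $t\gets$ a uniform element of $\{\val(v): v\text{ inside }I_0\}\cap(L_0,L]$
\EndWhile
\State \Return $t$
\EndProcedure
\end{algorithmic}
\end{algorithm}

For $j\ge1$, let $R_j$ be the part of $I_{j-1}$ outside $I_j$. It consists of at most two arcs, and $|R_j|_t$ denotes their total length. We will show that the following invariants hold between rounds.
\begin{itemize}
\item[(I0)] The arcs $I_0\supseteq\dots\supseteq I_d$ are visible at level $L$, and $U_0\ge\dots\ge U_d\ge L$.
\item[(I1)] $w_j\le|R_j|_L$ and $|R_j|_{U_j}\le2Kw_j$ for $1\le j\le d$.
\item[(I2)] $|R_j|_{U_{j-1}}\ge3w_j$ for $1\le j\le d$.
\item[(I3)] $|I_j|_{U_j}\ge w_j/4$ for $1\le j\le d$.
\end{itemize}

The algorithm of Theorem~\ref{thm:main} is called $\Select$. It first runs $\Grow$ on the arc between the marks of the root, with level $-\infty$ and target $4n+1$. This gives a level $t$ with $n\le|T_t|\le2n$, so a pass over $T_t$ takes $O(n)$ time.

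It then maintains an interval $(\alpha,\beta]$ that contains the answer, initially $(-\infty,t]$. The values in this interval are the \emph{candidates}. Let $N$ be their number, let $\rho$ be the rank of the answer among them, and let $u=\max(64,\lceil\sqrt s\,\rceil)$. If $N\le u^2$, the algorithm stores all candidates and selects the answer. Otherwise it samples $u^2$ candidates without replacement. With $\mu=\rho u^2/N$, it takes as \emph{pivots} the sample elements of ranks $\lfloor\mu\rfloor-u$ and $\lceil\mu\rceil+u$, as far as these exist. The pivots cut $(\alpha,\beta]$ into at most three intervals. A counting pass finds the one containing the answer, and the algorithm repeats with that interval.

\subsection{Proof of correctness}

\begin{lemma}\label{lem:inv}
Suppose that the recursive calls meet the specification of $\Grow$. Then (I0)--(I3) hold between rounds. A round that starts with $|I_d|_L=D$ ends with $|I_d|_L=O(D)$, and takes $O(D)$ time apart from recursive calls.
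\end{lemma}
\begin{proof}
The tests in Algorithm~\ref{alg:grow} and \eqref{eq:fork} ensure the preconditions of the subroutines. Frame $0$ is never popped, as $|I_0|_\infty=\infty$. The level $L$ only increases and never passes $U_d$. Raising it in this way, or popping a frame, preserves the invariants.

Consider a push of $(J,t,w)$ onto a frame with ceiling $U$, and let $R$ be the part left behind. We have $L<t<U$, which gives (I0), and $D'/2\le w=|R|_L\le D'$. No piece of $R$ is heavy at level $t$, so $|R|_t\le KD'\le2Kw$, which gives (I1). One side of $z$ lies entirely in $R$, so $|R|_U\ge2KD\ge3w$, which gives (I2). Finally $|J|_t>D'\ge w$ gives (I3).

A merge replaces $R_j$ and $R_{j+1}$ by their union, which now lies between the ceilings $U_{j-1}$ and $U_{j+1}$. Since $U_{j-1}\ge U_j\ge U_{j+1}$, adding the old inequalities gives (I1) and (I2). For (I3), we have $|I_{j+1}|_{U_{j+1}}\ge|I_{j+1}|_L\ge w_{j+2}\ge(w_j+w_{j+1})/4$.

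For a pop, let $\ell=|I_d|_{U_d}\le6KD$. By (I1) and (I3), the new top arc has length at most $\ell+2Kw_d\le(1+8K)\ell$ at the new level. In the other rounds, its length is at most $D+4$, $6KD$ or $KD'<2KD$. The time bound now follows from the bounds for the subroutines.
\end{proof}

\begin{theorem}
The procedures $\Grow$ and $\Select$ terminate with probability $1$, and their outputs are correct.
\end{theorem}
\begin{proof}
For $\Grow$ we use induction on $m$. By \eqref{eq:targets}, the recursive calls have valid inputs and targets below $m/20$, so Lemma~\ref{lem:inv} applies. Lemma~\ref{lem:potential} below bounds the number of rounds.

After the last round, (I1) gives
\[m\le \sum_{j=1}^d w_j+|I_d|_L\le|I_0|_L\le 2K\sum_{j=1}^d w_j+|I_d|_L=O(m).\]
The last step holds because the loop condition was true one round earlier. If $|I_0|_L\le2m$, we are done. Otherwise the loop on line~\ref{line:final} samples from $O(m)$ values. By \eqref{eq:length}, at least $\lfloor m/4\rfloor$ of them give a length in $[m,2m]$. This loop therefore ends after $O(1)$ expected iterations, and takes $O(m)$ expected time.

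The interval kept by $\Select$ always contains the answer. Its number of iterations is bounded in Theorem~\ref{thm:time}.
\end{proof}

\subsection{Running time analysis}

We first show that $\Race$ gains more length than it asks for in its recursive calls. This is where it matters that the heap is fixed in advance.

\begin{lemma}\label{lem:race}
Consider a call $\Race(I,L,U,z)$ with $D=|I|_L$. Let $W$ be the sum of the targets of the calls to $\Grow$ that it makes itself, let $t$ be its output, and let $G=\min(|I|_t-D,\,D/20)$. Then $G\ge D/K$ and $\E[W]\le\frac45\E[G]$.
\end{lemma}
\begin{proof}
Condition on the history before an iteration with $h$ heavy pieces. Let $r$ be the rank of the chosen piece $A$ when the heavy pieces $B$ are sorted by increasing $\tau_B(b_ha)$. Let $r'$ be its rank when they are sorted by increasing $\tau_B(D+1)$. Both orders are fixed before $A$ is drawn, so each of $r$ and $r'$ is uniform on $\{1,\dots,h\}$.

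The new level $t$ satisfies $\tau_A(b_ha)\le t<\tau_A(D+1)$. Hence at most $r'-1$ pieces remain heavy. Moreover, at least $r$ pieces have length at least $b_ha$ at level $t$, while each had length at most $a$ at level $L$. So if this is the last iteration, then
\begin{equation}\label{eq:gain}
G\ge\min\big(r(b_h-1)a,\;D/20\big).
\end{equation}
In particular $G\ge a\ge D/K$.

Call an iteration \emph{early} if $h>h_0$ and \emph{late} otherwise. Let $W'$ be the sum of the targets from a given late iteration onwards. We claim that, conditioned on the history before that iteration,
\begin{equation}\label{eq:late}
\E\big[\tfrac45G-W'\big]\ge b_ha/10.
\end{equation}
We use induction on $h$. If the iteration is the last one, which is certain for $h=2$, then $\frac45G\ge\frac45\min(r,2)(b_h-1)a$ by \eqref{eq:gain} and \eqref{eq:targets}. Otherwise the next iteration has $h'<h$ heavy pieces. By induction, $\frac45G$ minus the later targets then has conditional expectation at least $b_{h'}a/10\ge\frac85b_ha$, which is even larger. Since $\E[\min(r,2)]\ge\frac32$, the left side of \eqref{eq:late} is at least
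\[\tfrac65(b_h-1)a-b_ha=\tfrac15(b_h-6)a\ge b_ha/10.\]

Now let $Z$ be the sum of $h^{-1/2}$ over the early iterations. Each iteration at least halves $h$ with probability at least $\frac12$. So the expected number of iterations with $2^ih_0<h\le2^{i+1}h_0$ is at most $2$, and
\[\E[Z]\le\sum_{i\ge0}\frac{2}{\sqrt{2^ih_0}}<\frac{7}{35}=\frac15.\]
In an early iteration we have $k/\sqrt h\ge1$, and therefore $k/\sqrt h\le b_h-1$ and $b_h\le3k/\sqrt h$. Thus the early targets add up to at most $3kaZ$. Call an early iteration \emph{unlucky} if $r<\sqrt h$. The probability that some iteration is unlucky is at most $\E[Z]$.

Condition on the history up to the end of the early iterations, of which there may be none. Consider the conditional expectation of $\frac45G$ minus the late targets. If a late iteration follows, it is at least $b_{h_0}a/10\ge\frac45ka$ by \eqref{eq:late}. If none follows, it is nonnegative, and by \eqref{eq:gain} it is at least $\frac45ka$ unless the last iteration was unlucky. Altogether,
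\[\E\big[\tfrac45G-W\big]\ge\tfrac45\cdot\tfrac45ka-\tfrac35ka>0.\qedhere\]
\end{proof}

Next we add up the gains over all rounds. Let $D$ be the value of $|I_d|_L$ at the start of a round. Every round other than a pop is assigned a \emph{gain} $g$:
\begin{itemize}
\item $g=1$ if $D<K$;
\item $g=D/10$ if the round calls $\Fork$ but not $\Race$;
\item $g=G=\min(|I_d|_t-D',\,D'/20)$ if the round calls $\Race$ on $I_d$.
\end{itemize}
In each case $D/K\le g\le\max(1,D/10)$.

\begin{lemma}\label{lem:potential}
In any execution of $\Grow$ with target $m$, the gains add up to at most $1.1m+\max(1,m/10)$. The sum of $D$ over all rounds, including pops, is $O(m)$.
\end{lemma}
\begin{proof}
We use the nonnegative potential
\[\Phi=1.1\sum_{j=1}^dw_j+\min\Big(|I_d|_L,\;\tfrac12|I_d|_{U_d}\Big).\]
Merges do not change $\Phi$. We show that a pop does not decrease it, and that any other round increases it by at least $g$.

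For a pop, write $\ell=|I_d|_{U_d}$ and $w=w_d$. The terms that disappear from $\Phi$ add up to at most $1.1w+\ell/2$. By (I1) and (I2), the new minimum is at least
\[\min\big(\ell+w,\;\tfrac12(\ell+3w)\big).\]
This is at least $1.1w+\ell/2$, because $\ell/2\ge w/8$ by (I3).

In any other round we have $\frac12|I_d|_{U_d}>3KD$, so the minimum starts at $D$. If there is no push, then $|I_d|_L$ rises to at least $D+g$, and so does the minimum. Now suppose $(J,t,w)$ is pushed. Since $|J|_t>D'\ge2|J|_L$, the new minimum is $|J|_L=D'-w$. So $\Phi$ increases by
\[1.1w+(D'-w)-D\ge w/10\ge D'/20\ge g.\]

At the start of each round $\Phi<1.1m$, by the loop condition. This bounds the sum of all gains but the last, and the first claim follows. Since $D\le Kg$, the sum of $D$ over the rounds other than pops is $O(m)$.

Finally, consider a maximal run of consecutive pops. Each pop increases $D$ by at least the weight it removes. When a round starts with $d\ge2$, no merge is possible, so $w_{d-1}+w_d>4D$. Merges can only increase the top weight, so two consecutive pops more than double $D$. The sum of $D$ over the run is thus at most four times its last term. That term is at most the value of $D$ in the round after the run, and is below $m$ if there is no such round. This proves the second claim.
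\end{proof}

\begin{theorem}\label{thm:time}
The procedure $\Grow$ with target $m$ takes $O(m)$ expected time. The procedure $\Select$ takes $O(n\log n/\log s)$ expected time.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:inv} and~\ref{lem:potential} and the analysis of line~\ref{line:final}, there is a constant $c$ such that $\Grow$ spends at most $cm$ expected time outside its recursive calls. We prove by induction on $m$ that its total expected time is at most $25cm$.

For $m\le K$ there are no recursive calls. For $m>K$, apply Lemma~\ref{lem:race} to each call of $\Race$, conditioned on the history before it, and sum over the boundedly many rounds. By Lemma~\ref{lem:potential}, the expected sum of the recursive targets is at most $\frac45\cdot1.2m=0.96m$. The induction hypothesis applies to each recursive call, conditioned on its input. So the expected time is at most $cm+25c\cdot0.96m=25cm$.

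Now consider an iteration of $\Select$. Let $Y(i)$ be the number of sampled values among the $i$ smallest candidates. It has mean $iu^2/N$ and variance at most $u^2/4$. Put $\Delta=\lceil3N/u\rceil\le4N/u$. By Chebyshev's inequality, with probability at least $\frac14$ we have $|Y(i)-iu^2/N|<u$ for all $i\in\{\rho-\Delta,\rho,\rho+\Delta\}\cap[0,N]$. In that case
\[Y(\rho-\Delta)<\lfloor\mu\rfloor-u<Y(\rho)<\lceil\mu\rceil+u<Y(\rho+\Delta),\]
where we omit an outer inequality if its argument is out of range. The remaining candidates then have ranks in $(\rho-\Delta,\rho+\Delta]$, so there are at most $8N/u\le N/\sqrt u$ of them. Hence the expected number of iterations is $O(\log n/\log s)$, and each takes $O(n)$ time.
\end{proof}

\subsection{Space complexity analysis}

\begin{theorem}\label{thm:space}
The procedure $\Grow$ with target $m$ uses $O(\log m)$ space. The procedure $\Select$ uses $O(s+\log n)$ space.
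\end{theorem}
\begin{proof}
At the start of a round no merge is possible, so $\max(w_j,w_{j+1})>2w_{j+2}$ for $1\le j<d$. Since $w_{d+1}=D$ and all weights are below $m$, this gives $d\le1+2\log(m/D)$. During the round, the call itself therefore occupies at most $c'(1+\log(m/D))$ space, for a constant $c'$. Its recursive calls have targets at most $D/20$. By induction on $m$, the total space is at most
\[c'\big(1+\log(m/D)\big)+c'\big(1+\log(D/20)\big)\le c'(1+\log m).\]
A round without recursive calls obeys the same final bound. Beyond this, $\Select$ stores $O(u^2)=O(s)$ values.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{A deterministic algorithm}\label{sec:det}

\begin{theorem}\label{thm:det}
Explorable heap selection can be solved deterministically in $O(n\log(n)^2)$ time and $O(n)$ space.
\end{theorem}
\begin{proof}
Assume $n>32$. The algorithm keeps a \emph{frontier}, which initially contains only the root. To \emph{expand} a frontier node $v$, it visits both children and lets them replace $v$ in the frontier. It stores the marks of all visited nodes in order, so an expansion inserts four marks directly after $v^-$.

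\emph{Blocks.} Let $c_i=8^{i+3}$, and let $H$ be minimal with $c_H\ge16n$. The list of marks is organized as a tree of nested intervals, called \emph{blocks}, of heights $0,\dots,H$. Initially there is one block of each height. New marks join the blocks containing $v^-$. After an expansion, working upwards, we split each block of height $i$ that has more than $c_i$ marks. We split in the middle if $i=0$, and otherwise at the boundary between children closest to the middle. Both parts then have between $c_i/4$ and $c_i$ marks.

A block is \emph{live} if it contains $v^-$ for some frontier node $v$. Each block has a queue of values. Its capacity is $q_i=\lceil c_i/(128H)\rceil$ at height $i<H$, and $n$ for the top block. When a block splits, its queue goes to a live part, and the other part gets an empty queue.

\emph{The algorithm.} The \emph{active} blocks form a path down from the top block, and at first only the top block is active. Let $X$ be the lowest active block. We repeatedly apply the first rule that fits.
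\begin{enumerate}
\item If the queue of $X$ is full, deactivate $X$. If $X$ is the top block, output the last value of its queue and stop.
\item If $X$ has height $0$, walk to its smallest frontier node, append that value to the queue of $X$, and expand the node. If a block splits, deactivate it and all active blocks below it.
\item If a live child of $X$ has an empty queue, activate that child.
\item Move the smallest value in the queues of the children of $X$ to the queue of $X$.
\end{enumerate}
These rules preserve two properties. First, a block that is active or has a nonempty queue is live. Second, the queue of a block is increasing, and its values are smaller than all values in the queues of its descendants and all values of its frontier nodes. So the top queue receives the smallest values of $T$, in order.

\emph{Number of expansions.} As long as at most $2n+1$ nodes have been expanded, there are at most $16n$ marks. So the top block does not split, and there are at most $64n/c_i$ blocks of height $i<H$. The queues below the top then hold at most
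\[\sum_{i<H}\frac{64n}{c_i}\Big(1+\frac{c_i}{128H}\Big)\le\frac n7+\frac n2\le n\]
values. The value of every expanded node is in some queue. Hence the number of expansions never exceeds $2n$, and the space is $O(n)$.

\emph{Travel.} A period of activity of a block of height $i<H$ ends in one of two ways: $q_i$ values have entered its queue, or a block of height at least $i$ splits. Each value enters height $i$ at most once. So the number of activations at height $i$ is at most $2n/q_i+\sum_{j\ge i}64n/c_j=O(nH/c_i)$.

For two consecutive expansions, take the lowest block that stays active from the first to the second, and let $i$ be its height. It contains marks of both nodes, so they are at distance at most $2c_i$. For $i=0$ this is a constant. For $i\ge1$, a block of height $i-1$ was activated in between, and we charge the distance to that activation. Each height is charged $O(nH)$ in total, so the travel is $O(nH^2)$.
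\end{proof}

\section{Lower bound}\label{sec:lower}

We finish by showing that Theorem~\ref{thm:main} fails when the values may depend on the agent's moves.

\begin{theorem}\label{thm:lower}
An adversary that chooses each value when its node is first visited can force every algorithm that never errs to make $\Omega(n\log n)$ moves, regardless of memory. In particular, every deterministic algorithm takes $\Omega(n\log n)$ time on some fixed heap.
\end{theorem}

The adversary classifies each visited node as \emph{low} or \emph{high}, and keeps all low values below all high values. It designates some unvisited nodes as \emph{reserved} or \emph{free}. When such a node is first visited, it becomes low, and gets a value above all low values and below all high values. Any other newly visited node becomes high, and gets a value above all earlier ones. The adversary may also \emph{revoke} all low nodes first visited after some moment, by reclassifying them as high. These are the largest low nodes, so no value has to change.

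A \emph{leg} of rank $i$ is installed at an unvisited node, called its \emph{top}, as follows. The leftmost path of $4^i$ nodes starting at the top is reserved, and is called the \emph{stem}. If $i=0$, all proper descendants of the top are made free. If $i\ge1$, two \emph{sublegs} of rank $i-1$ are installed at the children of the last stem node. In total, $2\cdot4^i-2^i$ nodes are reserved. The adversary begins with a leg of rank $\kappa=\lfloor\log_4(n/4)\rfloor$ at the root, where we assume $n\ge4$.

Let $V$ be the number of low nodes plus the number of unvisited reserved nodes. An \emph{excursion} into a leg starts with a move from the parent of its top to its top. It ends when the agent leaves the subtree of the top, or when the leg is destroyed.

After each move, the adversary tests the sublegs containing the agent, in order of increasing rank. If $V$ has grown by at least $8\cdot4^i$ during the current excursion into a subleg $P$ of rank $i$, it performs a \emph{reset}. Let $Q$ be the other subleg of the same parent leg.
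\begin{enumerate}
\item Revoke all low nodes first visited during this excursion.
\item Let $v$ be the first unvisited node on the path from the root to some unvisited free node of $Q$.
\item Destroy $P$, $Q$ and all legs nested in them. Their unvisited nodes cease to be reserved or free.
\item Reserve $v$, and install legs of rank $i$ at its two children. These are the new sublegs of the parent leg.
\end{enumerate}
Every leg contains a leg of rank $0$, so $v$ exists. It lies in the subtree of the top of $Q$, whereas all revoked nodes lie in the subtree of the top of $P$. It follows by induction that every ancestor of an unvisited reserved or free node is either low, or is itself unvisited and reserved or free. So a node other than the root becomes low only if its parent is low, and the values respect the heap order.

\begin{lemma}\label{lem:excursion}
Let $\gamma_i=1+i/8$. Suppose that an excursion into a leg of rank $i$ has so far used $M$ moves and changed $V$ by $\Delta$.
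\begin{enumerate}
\item[(a)] After the tests of ranks below $i$, if $\Delta>0$, then $M\ge\gamma_i\Delta+4^i$.
\item[(b)] If the leg is a subleg, then after its own test and any resulting reset, $M\ge\gamma_{i+1}\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apart from resets, $V$ changes only when a free node is first visited, and then it grows by $1$. Counting also the move to the top gives (a) for $i=0$.

Next, (a) implies (b) for the same $i$. We may assume $\Delta>0$. If there is no reset, then $\Delta<8\cdot4^i$, and so $M\ge\gamma_i\Delta+\Delta/8$. If there is a reset, then (a), applied just before it, gives $M\ge8\cdot4^i\gamma_i$. The reset reserves at most $4\cdot4^i$ nodes. Every other node that $V$ counts afterwards was already counted before the excursion. Hence $\Delta\le4\cdot4^i$, and $M\ge2\gamma_i\Delta\ge\gamma_{i+1}\Delta$.

Finally, (b) for $i-1$ implies (a) for $i\ge1$. All changes to $V$ occur during excursions into the sublegs, including their resets. By (b), these excursions use at least $\gamma_i\Delta$ moves together. If $\Delta>0$, there is at least one of them, and the agent spent $4^i$ further moves descending the stem.
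\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose the algorithm stops while fewer than $n$ nodes are low. There is an unvisited node with a low parent. The adversary can fill its subtree with values between the low and the high ones, all different from the output, and give large values to the other unvisited nodes. The $n$th smallest value then lies in that subtree, so the output is wrong.

Hence $V\ge n$ at the end, while initially $V\le2\cdot4^\kappa\le n/2$. View the whole execution as one excursion into the initial leg, with one extra move to enter the root. By Lemma~\ref{lem:excursion}(a), the algorithm makes at least $(1+\kappa/8)\,n/2=\Omega(n\log n)$ moves. A deterministic algorithm makes the same moves on any fixed heap that extends the assigned values.
\end{proof}

\end{document}
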